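\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\spl}{\mathsf{split}}

\begin{document}

\title{Lower Bounds for Higher-Order Equational\\ Theories by Counting Rewrite Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ikebuchi bounds from below the number of axioms of a higher-order equational theory, in terms of the rank of a matrix read off from a complete pattern rewriting system.
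Its proof uses the homology of cartesian closed categories.

We show that the theorem is false as stated, and we give an elementary proof of a corrected inequality.
This inequality holds for every finite complete pattern rewriting system and every equivalent set of equations.
It has an explicit correction term, which is sharp.
Under the original hypotheses, the correction vanishes whenever both sides of all rules and equations are patterns.
The proof consists of Newman's induction and a count of linear equations.
\end{abstract}

\section{Introduction}

The two axioms $a_1=b_1$ and $a_2=b_2$, between four constants of one sort, cannot be replaced by a single first-order equation.
Once a variable $G$ may range over functions, they can be replaced by
\begin{equation}\label{eqn:pack}
G\,a_1\,a_2 = G\,b_1\,b_2 .
\end{equation}
Indeed, (\ref{eqn:pack}) follows from the axioms, and substituting $\lambda xy.\,x$ or $\lambda xy.\,y$ for $G$ gives them back.

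The main theorem of \cite[Theorem~2]{ikebuchi25} concerns a finite complete pattern rewriting system (PRS) $R$ in which the two sides of each rule have the same multiset of free variables.
It asserts that every equation system $E$ equivalent to $R$ satisfies
\begin{equation}\label{eqn:orig}
\#R-\rank D_2(R)\le \#E ,
\end{equation}
where the matrix $D_2(R)$ has one column for each critical pair.
The system $R=\{a_1\to b_1,\ a_2\to b_2\}$ meets these hypotheses, has no critical pairs, and is equivalent to (\ref{eqn:pack}).
For it, (\ref{eqn:orig}) reads $2\le 1$.
\emph{The theorem is therefore false as stated, and it cannot be proved at its original strength.}

What we prove instead is
\[
\#R-\rank D_2(R)\le \#E+\#R_0
\]
for every finite complete PRS $R$ and every equivalent $E$.
Here $R_0\subseteq R$ is an explicit set of rules, namely those whose applications may be copied or erased.
If the condition on free variables holds and both sides of all rules and equations are patterns, then $R_0$ is empty and we obtain (\ref{eqn:orig}) itself.
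We also show that it is not enough to require patterns in $R$ alone, or in $E$ alone.

The proof is as follows.
Give each rule a rational weight, with weight zero on $R_0$.
If the two ways around each critical pair have equal weight, then all normalizations of a term $t$ have the same weight $\phi(t)$.
If moreover $\phi$ agrees on the two sides of each equation of $E$, then it agrees on the two sides of each rule, so every weight is zero.
Hence these linear conditions have rank $\#R$, which gives the inequality.

\subsubsection*{Historical background}
Squier \cite{squier87} related the critical pairs of a complete string rewriting system to the homology of the monoid it presents.
Malbos and Mimram \cite{mm16} carried this over to term rewriting and obtained lower bounds on the number of axioms.
The first-order form of (\ref{eqn:orig}) is due to Ikebuchi \cite{ikebuchi22}; see also \cite{ikebuchi26}.
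Our counterexamples do not affect these first-order results.
The only earlier argument for the higher-order case that we know of is that of \cite{ikebuchi25}.
It passes through a Lawvere theory of cartesian closed categories, finite derivation type, an enveloping ringoid, a partial free resolution, and the invariance of $\mathrm{Tor}$.

The tools used here are classical.
The case analysis in Lemma~\ref{lem:local} is that of the Critical Pair Lemma \cite{kb70,huet80,nipkow91,mn98}, and the induction in Lemma~\ref{lem:newman} is Newman's \cite{newman42}.
Both were applied to homotopies of paths in \cite{sok94} and \cite[Section~VI]{ikebuchi25}, and paths are turned into sums of rules in \cite{co94}.
Comparing measures of reductions through local diagrams is the method of random descent \cite{newman42,ot16}.
Our simplification is to evaluate $\phi$ directly on $E$, so that no invariant of the theory has to be constructed.

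\subsubsection*{Outline}
Section~\ref{sec:hrs} fixes the terminology.
Section~\ref{sec:main} states the corrected theorem.
Section~\ref{sec:counter} shows that each part of the correction is needed.
Section~\ref{sec:proof} contains the proof and does not depend on Section~\ref{sec:counter}.

\section{Higher-order rewriting}\label{sec:hrs}

We use the framework of Mayr and Nipkow \cite{mn98}, on which \cite{ikebuchi25} is based.
Fix a set of base types and a set of typed function symbols.
A \emph{term} is a simply typed lambda term modulo $\alpha\beta\eta$.
We represent it by its long normal form $\lambda\bar x.\,h\,u_1\dots u_m$, where the \emph{head} $h$ is a function symbol or a variable and $h\,u_1\dots u_m$ has base type.
The $\eta$-expansion of a variable is abbreviated to the variable.
For a substitution $\theta$, the term $t\theta$ is always taken in long normal form.
We write $|t|_X$ for the number of free occurrences of $X$ in $t$.
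Typing contexts are left implicit and may be enlarged at will.

The calculus of \cite{ikebuchi25} also has product and unit types.
We remove them in the usual way.
By currying and distributing arrows over products, every type is isomorphic to a finite, possibly empty, product of types built from arrows alone.
Split every symbol and variable into the corresponding components.
A long normal form of base type is a head followed by arguments and projections.
It corresponds to the component of the head selected by the projections, applied to the components of the arguments.
This correspondence is bijective, commutes with substitution, and preserves the subterms of base type.
So it preserves equations and rewrite steps one for one.
Patterns, critical pairs and occurrences of variables are understood after this splitting, which extends the depairing of \cite{ikebuchi25} to all types.
(If the unit type is given no $\eta$-law, treat it as a base type with a constant.)

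An \emph{equation} $s\approx t$ is a pair of terms of the same base type, and an \emph{equation system} $E$ is a set of equations.
Let $\approx_E$ be the least congruence that contains $E$ and is closed under substitution.
Two systems are \emph{equivalent} if these congruences coincide.
A \emph{step} of $E$ has the form $C[s\theta]\to_E C[t\theta]$, where $s\approx t$ is in $E$ and $C$ is a context with one hole, which may bind variables.
The subterm $s\theta$ is its \emph{redex}.
A \emph{path} is a finite sequence of consecutive steps.

The next lemma is standard \cite{mn98}.
We recall the proof because we apply it to arbitrary equations.

\begin{lemma}\label{lem:subst}
Let $E$ be an equation system.
\begin{enumerate}[label=(\roman*)]
\item If $\theta(X)\to_E^*\theta'(X)$ for all $X$, then $t\theta\to_E^*t\theta'$.
\item If $t\to_E^*t'$, then $t\theta\to_E^*t'\theta$.
\item $\approx_E$ is the equivalence relation generated by $\to_E$.
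\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We prove (i) and (ii) together, by induction on the largest size of the type of a substituted variable and then on $t$.
In (ii) it suffices to treat one step, and a step at the root remains a step after substitution.
The only case that is not immediate is then $t=X\bar u$ with $\theta(X)=\lambda\bar y.\,v$.
The variables $\bar y$ have smaller types than $X$.
For (i), write $\theta'(X)=\lambda\bar y.\,v'$.
The induction hypotheses give
\[
v[\bar u\theta/\bar y]\to_E^* v[\bar u\theta'/\bar y]\to_E^* v'[\bar u\theta'/\bar y].
\]
For (ii), we have $t'=X\bar u'$, and they give $v[\bar u\theta/\bar y]\to_E^* v[\bar u'\theta/\bar y]$.

The equivalence relation generated by $\to_E$ contains $E$ and is contained in $\approx_E$.
It is closed under abstraction, under substitution by (ii), and under application by (i) with $t=X\,Y$.
This proves (iii).
\end{IEEEproof}

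A term is a \emph{pattern} if the arguments of each occurrence of a free variable are distinct bound variables.
Substitution into a pattern has a simple description.
\begin{itemize}
\item[(P)] If $t$ is a pattern, then $t\theta$ arises from $t$ by replacing each subterm $F\bar x$, with $F$ free, by a copy of the body of $\theta(F)$ whose parameters are renamed to $\bar x$.
\end{itemize}
In particular, for a pattern $t$, the term $t\theta$ determines $\theta$ on the free variables of $t$, and
\begin{equation}\label{eqn:count}
|t\theta|_X=\sum_F |t|_F\,|\theta(F)|_X .
\end{equation}

A \emph{PRS} is a set of equations $l\to r$, called \emph{rules}, such that $l$ is a pattern and every free variable of $r$ is free in $l$.
It is \emph{complete} if its step relation is terminating and confluent.
In that case every left-hand side is headed by a function symbol, since otherwise it would be a variable and every term of its type would be reducible.

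Let $l_1\to r_1$ and $l_2\to r_2$ be rules.
Write $l_1=C[v]$, where $v$ has base type and is headed by a function symbol, and let $\bar x$ be the variables bound above the hole of $C$.
Obtain $l_2'\to r_2'$ from the second rule by replacing each free variable $X$ by $X'\bar x$, with $X'$ fresh.
If the patterns $\lambda\bar x.\,v$ and $\lambda\bar x.\,l_2'$ are unifiable, then they have a most general unifier $\mu$ whose values are patterns \cite{miller91,nipkow93}.
The resulting diagram
\[
r_1\mu\leftarrow l_1\mu\to (C[r_2'])\mu
\]
is a \emph{critical peak}, and its ends form a \emph{critical pair}.
The overlap of a rule with itself at the root is excluded.
A terminating PRS whose critical pairs are joinable is complete \cite{nipkow91,mn98}.
We use this last fact only in examples.

\section{Main Theorem}\label{sec:main}

Let $R$ be a finite complete PRS and let $E$ be an equation system equivalent to $R$.
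We make two kinds of choices.
\begin{itemize}
\item For each critical peak $t_j\leftarrow u_j\to s_j$, extend its two steps to paths $p_j$ and $q_j$ from $u_j$ to its normal form.
\item For each equation $e=(s\approx t)$ of $E$, take paths $p_e$ and $q_e$ of $R$ from $s$ and $t$ to a common term.
They exist by Lemma~\ref{lem:subst}(iii) and confluence.
\end{itemize}
We call all of these the \emph{chosen paths}.
The results below hold for every choice.

\begin{definition}[\cite{ikebuchi25}]
The matrix $D_2(R)$ has a row for each rule $\rho$ and a column for each critical peak $j$.
Its $(\rho,j)$ entry is the number of $\rho$-steps in $p_j$ minus the number of $\rho$-steps in $q_j$.
Its rank is taken over $\bbQ$.
\end{definition}

The hypothesis on variables in \cite{ikebuchi25} is
\begin{equation}\label{eqn:V}
|l|_X=|r|_X\quad\text{for all rules $l\to r$ and all $X$.}\tag{V}
\end{equation}
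We do not assume it in the theorem.
What matters is whether it holds for instances of the rules.

\begin{definition}\label{def:exc}
A base type $A$ is \emph{balanced} if $|l\theta|_X=|r\theta|_X$ for every rule $l\to r$ of $R$, every substitution $\theta$, and every variable $X$ of a type $T_1\to\dots\to T_m\to A$ with $m\ge0$.
A rule is \emph{exceptional} if
\begin{enumerate}[label=(\alph*)]
\item its type is not balanced, or
\item some chosen path applies it inside an argument of a free variable.
\end{enumerate}
We write $R_0$ for the set of exceptional rules.
\end{definition}

\begin{theorem}\label{thm:main}
For every finite complete PRS $R$ and every equation system $E$ equivalent to $R$,
\[
\#R-\rank D_2(R)\le \#E+\#R_0 .
\]
\end{theorem}

\begin{corollary}\label{cor:pattern}
Suppose in addition that $R$ satisfies (\ref{eqn:V}) and that both sides of every member of $R\cup E$ are patterns.
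Then $R_0=\emptyset$, and so
\[
\#R-\rank D_2(R)\le \#E .
\]
\end{corollary}

\begin{example}\label{ex:nnf}
The example treated in \cite{ikebuchi25} is the following complete PRS for negation normal forms:
\begin{align*}
\lnot\lnot X&\to X,\\
\lnot(X\land Y)&\to\lnot X\lor\lnot Y,\\
\lnot(X\lor Y)&\to\lnot X\land\lnot Y,\\
\lnot\forall(\lambda z.\,Fz)&\to\exists(\lambda z.\,\lnot Fz),\\
\lnot\exists(\lambda z.\,Fz)&\to\forall(\lambda z.\,\lnot Fz).
\end{align*}
Its critical peaks start at $\lnot l$ for the five left-hand sides $l$.
Up to sign, the nonzero columns of $D_2(R)$ are $(1,1,1,0,0)$ and $(0,0,0,1,1)$, each occurring twice.
By Corollary~\ref{cor:pattern}, an equivalent system of equations between patterns has at least three members.
\end{example}

\begin{example}\label{ex:sharp}
Equality can hold in Theorem~\ref{thm:main} for every value of $\#R_0$.
Over one base type, let $R$ consist of $f\,X\to X$ and $a_i\to b_i$ for $1\le i\le n$.
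It terminates and has no critical pairs.
Let $E$ consist of
\[
f\,(G\,a_1\dots a_n)\approx G\,b_1\dots b_n .
\]
This equation follows from $R$.
Conversely, $G:=\lambda\bar y.\,X$ gives $f\,X\approx X$, and then $G:=\lambda\bar y.\,y_i$ gives $a_i\approx b_i$.
The exceptional rules are the $n$ rules $a_i\to b_i$, so both sides of the inequality equal $n+1$.
\end{example}

\section{Counterexamples}\label{sec:counter}

Equation (\ref{eqn:pack}) is the familiar encoding of a pair as a function, and it works for tuples of any length.

\begin{proposition}
Finitely many equations $s_i\approx t_i$ ($1\le i\le n$) of one base type are equivalent to a single equation.
\end{proposition}
\begin{IEEEproof}
Take $G\,s_1\dots s_n\approx G\,t_1\dots t_n$ with $G$ fresh.
It follows from the given equations by congruence, and substituting the projections for $G$ recovers them.
\end{IEEEproof}

Thus (\ref{eqn:orig}) fails for unrestricted $E$ even in Example~\ref{ex:nnf}.
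One invalid step in \cite[Section~VIII]{ikebuchi25} is the definition of the coefficient module, on which a term acts through the numbers of occurrences of its variables.
Compatibility with composition requires (\ref{eqn:count}) for all terms, and this fails for $t=G\,X$ and $\theta=[\lambda z.\,c/G]$.

Example~\ref{ex:sharp} shows that clause (b) of Definition~\ref{def:exc} is needed for the paths $p_e,q_e$.
The next two examples show the same for the paths $p_j,q_j$ and for clause (a).
In the last one, $E$ consists of equations between patterns.
In all three, $R$ and $E$ are both PRSs satisfying (\ref{eqn:V}), and (\ref{eqn:orig}) would read $3\le2$.

\begin{example}
Over one base type, let $R$ consist of
\begin{align*}
f(\lambda xy.\,Fxy)&\to F\,a_1\,a_2, & a_1&\to b_1,\\
f(\lambda xy.\,Fxy)&\to F\,b_1\,b_2, & a_2&\to b_2 .
\end{align*}
Each step lowers the number of occurrences of $f$, or keeps it and lowers the number of occurrences of $a_1,a_2$.
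Up to order there is one critical pair.
It is joinable and gives the column $(1,-1,1,1)$, where the two rules for $f$ are listed first.
So $R$ is complete and $\#R-\rank D_2(R)=3$.
The two rules for $f$ imply (\ref{eqn:pack}), so they form an equivalent system $E\subset R$.
The base type is balanced, and each equation of $E$ is joined by one step at the root.
\end{example}

\begin{example}
Take $\pair:A\to A\to B$ and $\spl:B\to(A\to A\to A)\to A$.
Let $R$ consist of $a_1\to b_1$, $a_2\to b_2$ and
\[
\spl\,(\pair\,X\,Y)\,(\lambda xy.\,Fxy)\to F\,X\,Y .
\]
Interpret $B$ as $(A\to A\to A)\to A$, $\pair$ as $\lambda xyk.\,kxy$, $\spl$ as $\lambda zk.\,zk$, and $a_i$ as $(\lambda x.\,x)\,b_i$.
Each step becomes a nonempty $\beta$-reduction of simply typed terms, so $R$ terminates.
It has no critical pairs.
The rule for $\spl$ together with $\pair\,a_1\,a_2\approx\pair\,b_1\,b_2$ is equivalent to $R$, as one sees by taking projections for $F$.
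No chosen path rewrites inside an argument of a free variable.
\end{example}

\begin{example}
Over one base type $A$, put $T=A\to A\to A$ and take $f,g:T\to T\to A\to A$.
Write $f_{U,V}\,t$ for $f\,U\,V\,t$, and likewise for $g$.
Let $P=\lambda xy.\,x$ and $Q=\lambda xy.\,y$.
Let $R$ consist of
\begin{align*}
\rho_1:&& f_{P,P}(g_{Q,Q}X)&\to X,\\
\rho_2:&& g_{P,P}(f_{Q,Q}X)&\to X,\\
\rho_3:&& f_{F,P}(f_{Q,F}X)&\to g_{F^*,F}X,
\end{align*}
where
\[
F^*=\lambda xy.\,F\,\bigl(f_{P,P}(g_{Q,Q}x)\bigr)\,\bigl(g_{P,P}(f_{Q,Q}y)\bigr).
\]

Call an occurrence of $f$ \emph{active} unless it has the form $f_{P,P}$ or $f_{Q,Q}$.
Since $P$ and $Q$ are closed and normal, no step makes an inactive occurrence active.
A $\rho_3$-step removes at least one active occurrence and adds only inactive ones.
The other steps add none and shorten the term.
So $R$ terminates.

The only critical peak is the overlap of $\rho_3$ with itself in $u=f_{P,P}(f_{Q,P}(f_{Q,Q}X))$.
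After the outer step, $\rho_1$ and then $\rho_2$ lead to $X$.
After the inner step, $\rho_2$ and then $\rho_1$ lead to $X$.
So $R$ is complete and $D_2(R)=0$.

Let $E$ consist of $\rho_1$ and $f_{F,P}(f_{Q,F}X)\approx g_{F,F}X$.
Given $\rho_1$ and $\rho_2$, the latter equation is equivalent to $\rho_3$.
Moreover, $E$ implies $\rho_2$, because
\[
g_{P,P}(f_{Q,Q}X)\approx_E u\approx_E f_{P,P}(g_{Q,Q}X)\approx_E X .
\]
Hence $R$ is equivalent to two equations between patterns.
\end{example}

\section{Proof of Main Theorem}\label{sec:proof}

We may assume that $E$ is finite.
Given $w:R\to\bbQ$, the \emph{weight} $w(p)$ of a path is the sum of $w(\rho)$ over the rules $\rho$ of its steps, counted with repetition.
Consider the following homogeneous linear conditions on $w$:
\begin{align}
w(p_j)&=w(q_j) &&\text{for each critical peak $j$,}\tag{W1}\label{eqn:w1}\\
w(p_e)&=w(q_e) &&\text{for each $e\in E$,}\tag{W2}\label{eqn:w2}\\
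w(\rho)&=0 &&\text{for each $\rho\in R_0$.}\tag{W3}\label{eqn:w3}
\end{align}
Condition (\ref{eqn:w1}) says that $w\,D_2(R)=0$.
So this system has $\#R$ unknowns and rank at most $\rank D_2(R)+\#E+\#R_0$.
It suffices to show that its only solution is zero.
Fix a solution $w$.

\begin{lemma}\label{lem:instance}
Let $p$ be a segment of a chosen path, leading from $s$ to $t$.
For every substitution $\theta$ and context $C$, there is a path from $C[s\theta]$ to $C[t\theta]$ of weight $w(p)$.
\end{lemma}
\begin{IEEEproof}
Placing a path in a context does not change its weight.
So we may assume that $C$ is empty and that $p$ is one step, by a rule $\rho$.
If no head above the redex is a free variable, then $\theta$ passes through these heads, and $s\theta\to t\theta$ is again one $\rho$-step.
Otherwise $w(\rho)=0$ by (\ref{eqn:w3}), and Lemma~\ref{lem:subst}(ii), applied to $\{\rho\}$, gives a path of $\rho$-steps.
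\end{IEEEproof}

\begin{lemma}\label{lem:local}
Any two steps $t\to_R t_1$ and $t\to_R t_2$ extend to paths with a common target and equal weights.
\end{lemma}
\begin{IEEEproof}
Let $\rho_i=(l_i\to r_i)$ be the rule of the step to $t_i$.
If the redexes are disjoint, the steps commute, and both paths have weight $w(\rho_1)+w(\rho_2)$.
Otherwise we may assume that the first redex contains the second.
Removing the surrounding context, we have $t=l_1\theta$ and $t_1=r_1\theta$.
By (P) there are two cases.

\emph{Case (1): the head of the second redex comes from $l_1$.}
Then $l_1=C[v]$, where $v$ is headed by a function symbol, and the second redex is $v\theta=l_2\sigma$.
If $C$ is empty and $\rho_1=\rho_2$, then $t_1=t_2$ by (P) and we are done.
Otherwise, in the notation of Section~\ref{sec:hrs}, extend $\theta$ by $X'\mapsto\lambda\bar x.\,\sigma(X)$.
The result unifies $\lambda\bar x.\,v$ and $\lambda\bar x.\,l_2'$, so it factors through their most general unifier.
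Hence $t_1=t_j\tau$ and $t_2=s_j\tau$ for a substitution $\tau$ and a critical pair $(t_j,s_j)$ of $\rho_1$ and $\rho_2$.
Apply Lemma~\ref{lem:instance} to $p_j$ and $q_j$ without their first steps.
This extends the two given steps to paths with a common target and with weights $w(p_j)$ and $w(q_j)$.
These are equal by (\ref{eqn:w1}).

\emph{Case (2): the second redex lies in a copy of the body of some $\theta(F)$.}
Write $\theta(F)=B[l_2\sigma]$ accordingly, and let $\bar y$ be the variables bound above the hole of $B$.
We mark this redex with a fresh variable $H$.
Let $\theta_0$ agree with $\theta$ except that $\theta_0(F)=B[H\bar y]$, and put
\[
\gamma=[\lambda\bar y.\,l_2\sigma/H],\qquad \gamma'=[\lambda\bar y.\,r_2\sigma/H].
\]
Then $t=l_1\theta_0\gamma$ and $t_1=r_1\theta_0\gamma$.
We use the following observation.
\begin{itemize}
\item[($*$)] If $H$ occurs $m$ times in $u$, never inside an argument of $H$, then these occurrences become $m$ disjoint $\rho_2$-redexes of $u\gamma$.
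Contracting them in any order gives $u\gamma'$.
\end{itemize}
By (P), this applies to $u=l_1\theta_0$ with $m=|l_1|_F$.
So the step to $t_2$ extends to a path
\[
l_1\theta_0\gamma\to^* l_1\theta_0\gamma'\to r_1\theta_0\gamma'
\]
of weight $m\,w(\rho_2)+w(\rho_1)$.
It remains to find a path of weight $m\,w(\rho_2)$ from $t_1=r_1\theta_0\gamma$ to $r_1\theta_0\gamma'$.

If $w(\rho_2)=0$, then Lemma~\ref{lem:subst}(i), applied to $\{\rho_2\}$, gives one.
Otherwise the type $A$ of $\rho_2$ is balanced by (\ref{eqn:w3}), so $H$ occurs $m$ times in $r_1\theta_0$.
Substituting $\lambda\bar y.\,Z$ for $H$, with $Z:A$ fresh, leaves one $Z$ for each outermost occurrence of $H$.
Since $A$ is balanced, $r_1\theta_0$ therefore has as many outermost occurrences of $H$ as $l_1\theta_0$, namely $m$.
Thus all its occurrences are outermost, and ($*$) gives the required path.
\end{IEEEproof}

\begin{lemma}\label{lem:newman}
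All paths from a term $t$ to its normal form have the same weight, which we denote by $\phi(t)$.
\end{lemma}
\begin{IEEEproof}
We use well-founded induction along $\to_R$.
If $t$ is normal, the only such path is empty.
Otherwise let $\pi_1,\pi_2$ be two such paths, where $\pi_i$ begins with a $\rho_i$-step $t\to t_i$.
Lemma~\ref{lem:local} gives paths $\kappa_i$ from $t_i$ to a common term $v$ with $w(\rho_1)+w(\kappa_1)=w(\rho_2)+w(\kappa_2)$.
By the induction hypothesis for $t_i$ and $v$,
\[
w(\pi_i)=w(\rho_i)+\phi(t_i)=w(\rho_i)+w(\kappa_i)+\phi(v),
\]
and this does not depend on $i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:newman}, every path from a term $s$ to a term $t$ has weight $\phi(s)-\phi(t)$.
Let $s\approx t$ be in $E$.
By (\ref{eqn:w2}) and Lemma~\ref{lem:instance}, the terms $C[s\theta]$ and $C[t\theta]$ reach a common term by paths of equal weight, for all $C$ and $\theta$.
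So no step of $E$ changes $\phi$.
By Lemma~\ref{lem:subst}(iii), $\phi$ is constant on the classes of $\approx_E$.
Every rule $\rho=(l\to r)$ of $R$ satisfies $l\approx_E r$, and therefore $w(\rho)=\phi(l)-\phi(r)=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:pattern}]
Every base type is balanced by (\ref{eqn:count}) and (\ref{eqn:V}).
In a pattern, the arguments of a free variable contain no function symbol and hence no redex.
So it suffices to show that all terms on the chosen paths are patterns.

These paths start at sides of equations of $E$, which are patterns, or at terms $l_1\mu$, which are patterns by (P).
Consider a step $C[l\theta]\to C[r\theta]$ from a pattern, and an occurrence $G\bar u$ of a free variable in $C[r\theta]$.
If its head is in $C$, it does not contain the hole and is unchanged by the step.
Otherwise, by (P), it lies in a copy of the body of some $\theta(F)$.
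The term $l\theta$ also contains a copy of that body, and the two copies differ by an injective renaming of bound variables.
In both cases $\bar u$ is a list of distinct bound variables.
\end{IEEEproof}

\section{Concluding remarks and future work}

Inequality (\ref{eqn:orig}) fails for general higher-order equations, but it holds under (\ref{eqn:V}) for rules and equations between patterns, and it holds in general after adding $\#R_0$.

The proof that $w=0$ never divides, so the weights may lie in any abelian group.
Take the quotient of $\bbZ^R$ by the relations (\ref{eqn:w1})--(\ref{eqn:w3}), with $w$ the canonical map.
The proof shows that this group is zero.
Hence the cokernel of $D_2(R)$ over $\bbZ$ is generated by $\#E+\#R_0$ elements, which improves Theorem~\ref{thm:main} when the cokernel has torsion.
Read on first-order terms under (\ref{eqn:V}), this is the degree-zero case of the main theorem of \cite{ikebuchi22}.

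A rule that substitutes one free variable into another, such as an encoded $\beta$-rule, can make a type unbalanced.
Then all rules of that type are exceptional, and Theorem~\ref{thm:main} may give no information.
We leave open which restriction on the form of the axioms allows a useful lower bound for such theories.

\end{document}
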